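\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Proj}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\S}{{\mathcal S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Dual Spheres Have Stably Equivalent Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equality between the girth of a normed space and that of its dual is
extended to all lengths: in any dimension, and without any smoothness, the
length-filtered spaces of closed curves, and of centrally symmetric closed
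curves, on dual unit spheres have the same stable homotopy type. An example in
dimension sixteen shows that the word ``stable'' cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Sort the centrally symmetric closed curves on the unit sphere $\S$ of a real
normed space $X$ by their length. The space of those that are shorter than a
given bound is at first empty, and the bound at which this changes is the
{\it girth\/} of $X$. Sch\"affer \cite{Schaffer} conjectured, and \'Alvarez
Paiva \cite{Alvarez} proved, that $X$ and $X^*$ have the same girth. For
{\it Minkowski spaces\/} (finite-dimensional spaces whose spheres are smooth
and positively curved) \'Alvarez Paiva also matched the closed geodesics of
the two spheres, length for length. Faifman has since found analogous
dualities for quotient metrics on spheres and Grassmannians \cite{Faifman:1}
and for Funk metrics \cite{Faifman:2}. In all these works the geodesics are
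matched under smoothness assumptions, and the only length that is followed to
general convex bodies is the shortest one.

It is natural to ask whether the two spaces of curves, which become non-empty
together, have the same topology from then on. Our answer has two halves.

\begin{theorem*}
Let $X$ be any real normed space. The spaces of centrally symmetric closed
curves on $\S$ and on the dual sphere $\S^*$, filtered by length, are stably
homotopy equivalent. So are the free loop spaces of $\S$ and $\S^*$, and those
of the projective spaces $\Proj X$ and $\Proj X^*$.
\end{theorem*}

In particular, these spaces have the same persistent homology, for every
homology theory. The dual girth theorem is the statement that $H_0$ becomes
non-zero at the same length on both sides.

\begin{theorem*}
There is a Minkowski space of dimension sixteen for which the filtered spaces
of centrally symmetric closed curves on $\S$ and on $\S^*$ are not homotopy
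equivalent. They are told apart by their fundamental groups.
\end{theorem*}

For Minkowski spaces the first theorem is what symplectic topology suggests.
The unit co-disc bundles of dual spheres are symplectomorphic \cite{Alvarez},
and Floer theory recovers from a cotangent bundle the filtered homology of the
loop space (see \cite{Gong-Xue,Feng-Zhang} for Finsler metrics) and stable
homotopy information about it \cite{Kragh}. That theory is not available in
infinite dimensions, and we use neither it nor the results of \cite{Alvarez}.
Instead we study a function of two polygons, one in $X$ and one in $X^*$, that
is convex in each of them. The device belongs to the duality theory of Toland
\cite{Toland} and Clarke \cite{Clarke}. For differences of convex functions
this duality preserves the homotopy type of sublevel sets (see Zhang
\cite{Zhang}); the second theorem shows that curves on spheres behave
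differently.

In the last section we show, by linear programming, that the equality of
girths also holds among polygons with any prescribed number of sides.

\section{Short review of spaces of curves}

As in \cite{Alvarez}, it is convenient to let one norm define the sphere and
another measure lengths.

\begin{definition}
A {\it normed pair\/} is a real vector space $V$ with two equivalent norms
$\|\cdot\|$ and $|\cdot|$. Its sphere is $\S=\{\|x\|=1\}$, and lengths are
measured with $|\cdot|$. The {\it dual pair\/} is $V^*$ with the norms
$$
\|p\|=\sup\{p(w):|w|\le1\},\qquad |\eta|=\sup\{\eta(x):\|x\|\le1\}.
$$
\end{definition}

A normed space is a pair whose norms coincide. Multiplying $|\cdot|$ by a
constant multiplies lengths on $\S$ and on $\S^*$ by that same constant. Until
the end of section~\ref{duality} we may therefore assume that
$\|\cdot\|\le|\cdot|$ on $V$, and hence on $V^*$.

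Fix a sign $\epsilon=\pm1$. A {\it curve\/} is a continuous map
$\gamma:\R\to V$ with $\gamma(t+1)=\epsilon\gamma(t)$, and $L(\gamma)$ is its
length on $[0,1]$. For $0<a\le\infty$ set
$$
\Lambda^a_\epsilon=\{\gamma:\|\gamma\|\equiv1,\ L(\gamma)<a\},\qquad
E^a_\epsilon=\{\gamma:\|\gamma\|\ge1,\ L(\gamma)<a\}.
$$
The curves in $E^a_\epsilon$ are called {\it exterior.} Both spaces are
topologized as direct limits of their subsets $\{L\le a'\}$, $a'<a$, which
carry the uniform topology. Thus in a {\it family\/} of curves, by which we
mean a map from a finite complex into one of these spaces, the lengths stay
away from $a$. The girth is $2\inf\{a:\Lambda^a_-\ne\emptyset\}$, and the space
of loops of length less than $a$ in $\Proj V=\S/\pm$ is the quotient of
$\Lambda^a_+\sqcup\Lambda^a_-$ by the antipodal map.

Families of exterior curves will often be deformed by dilating them slightly,
by straightening short arcs into chords after such a dilation, and by
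reparameterizing them. The last two operations do not increase length. Applied
in this order they show that the curves with Lipschitz constant less than $a$
form a weakly equivalent subspace of $E^a_-$. Note also that two uniformly
close families are, after a slight dilation, joined by a linear homotopy.

We shall make repeated use of the {\it principle of convex fibers:\/} if $B$ is
metrizable, $F$ is a convex subset of a normed space, and $O\subset B\times F$
is open and has convex fibers over $B$, then the projection of $O$ onto its
image in $B$ is a homotopy equivalence. Indeed, a partition of unity gives a
section, onto which $O$ retracts linearly.

Let $C(Y)$ be the suspension spectrum of the singular complex of a space $Y$
with a disjoint base point, and let $C(Y,Y')$ be the cofiber of
$C(Y')\to C(Y)$. If $O$ and $U$ are open, excision gives
$C(O,O\cap U)\simeq C(O\cup U,U)$. A reader interested only in ordinary
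homology can take $C(Y)$ to be the singular chain complex throughout.

\begin{definition}
Two filtered spaces $(Y^a)$ and $(\tilde Y^a)$ are {\it stably equivalent\/} if
$C(Y^a)$ and $C(\tilde Y^a)$ are joined by a chain of equivalences that are
natural in $a$.
\end{definition}

Sch\"affer \cite{Schaffer} showed that a curve cannot be made shorter by
letting it leave the sphere outwards. We need this for families.

\begin{proposition}\label{exterior}
The inclusion $\Lambda^a_\epsilon\subset E^a_\epsilon$ is a weak homotopy
equivalence.
\end{proposition}

\begin{proof}
Take a family in $E^a_\epsilon$, parameterized by a disc, whose boundary lies
in $\Lambda^a_\epsilon$. We deform it through such families into
$\Lambda^a_\epsilon$. Lengths will grow by $O(\delta)$, where $\delta>0$ is as
small as we please.

\medskip\noindent
{\it Approaching the sphere:} Dilate by $1+\delta$, pass to inscribed polygons
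with $N$ edges $w_i=q_i-q_{i-1}$ per period, each of length at most $\delta$,
and shrink each polygon until $\min\|q_i\|=1+\delta$. Then follow the flow
$$
\dot q_i=d_i\,(q_{i-1}-2q_i+q_{i+1}),\qquad d_i=\max(\|q_i\|-1-\delta,0).
$$
A vertex with $d_i=0$ never moves, so $\min\|q_i\|$ remains $1+\delta$. By
convexity, the right derivatives satisfy
\begin{align*}
\tfrac{d}{dt}|w_i|&\le d_i(|w_{i+1}|-|w_i|)+d_{i-1}(|w_{i-1}|-|w_i|),\\
\tfrac{d}{dt}d_i&\le d_i(d_{i-1}-2d_i+d_{i+1}).
\end{align*}
Hence $\sum|w_i|$, $\max|w_i|$, and $\max d_i$ do not increase, and the
polygons remain exterior. Moreover, since some $d_i$ vanishes,
$$
\tfrac{d}{dt}\sum d_i\le-\sum(d_{i+1}-d_i)^2\le-N^{-3}\Bigl(\sum d_i\Bigr)^2,
$$
so that all $d_i\le\delta$ at time $N^3/\delta$.

Cut off the whole homotopy by a function of the parameter that vanishes on the
boundary of the disc and equals one where $\max\|\gamma\|\ge1+\delta$. All the
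resulting curves lie in the shell $1\le\|x\|\le1+3\delta$. By inserting a
radial segment, traversed back and forth, we also arrange that
$\gamma(0)\in\S$.

\medskip\noindent
{\it Landing on the sphere:} Put $x(t)=(1+\delta)\gamma(t)$. Choose
$0=t_0<\dots<t_M=1$ so that, throughout the family, $x$ moves by at most
$\delta^2$ on each $[t_{i-1},t_i]$. Starting with $y_0=\gamma(0)$, let
$y'_{i-1}=(1-\delta/M)y_{i-1}$, and let $y_i$ be the point where the segment
$[y'_{i-1},x(t_i)]$ crosses $\S$. These points vary continuously with $\gamma$.

Let $P_i$ be the polygonal path $y_0,y_0',y_1,y_1',\dots,y_i,x(t_i)$. We deform
$P_{i-1}$ into $P_i$ by pulling a new vertex from $y_{i-1}$ to $y'_{i-1}$ and
then sliding the endpoint along $x$. When the endpoint is $x(s)$, the triangle
inequality bounds the length of the path by
$L(\gamma|_{[0,s]})+O(\delta)$.

Let $f\le\|\cdot\|$ be a linear functional with $f(y_{i-1})=1$. By
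construction $f(x(t_{i-1}))\ge1$, so $f\circ x\ge1-\delta^2$ on
$[t_{i-1},t_i]$. As $|x(t_i)-y'_{i-1}|\ge\delta$, the norm on the edge
$[y'_{i-1},y_i]$ lies between
$$
1-\delta/M-\delta\,|y_i-y'_{i-1}|\quad\text{and}\quad1.
$$
On the last edge of the moving path it is $1+O(\delta)$. The norm is convex on
each edge, so its total variation along the whole path is $O(\delta)$.
Consequently, radial projection of the path onto $\S$ adds only $O(\delta)$ to
its length.

Follow the projected path by the radial segment to $\gamma(s)$ and then by
$\gamma|_{[s,1]}$. As $s$ goes from $0$ to $1$ this is, up to
reparameterization, a homotopy from $\gamma$ to a curve on $\S$. It stays on
$\S$ if $\gamma$ lies there.
\end{proof}

\section{A biconvex construction}

Let $Q$ be the vector space of sequences $q=(q_0,\dots,q_N)$ in $V$, subject to
$q_N=-q_0$ if $\epsilon=-1$ and to no condition if $\epsilon=1$. Write
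$$
w_i=q_i-q_{i-1},\quad m_i=\tfrac12(q_{i-1}+q_i),\quad
\partial q=q_N-\epsilon q_0,\quad\bar q=\tfrac12(q_0+q_N),
$$
and $L(q)=\sum|w_i|$. Consider the open sets
$$
Q^a=\{L<a\},\qquad O_i=\{\|m_i\|>1+|w_i|\},\qquad
G^a=Q^a\cap O_1\cap\dots\cap O_N,
$$
and let $A^a_N=G^a\cap\{\partial q=0\}$. On $O_i$ the whole $i$-th edge lies
outside the closed unit ball. Repeating the last vertex embeds $A^a_N$ in
$A^a_{N+1}$. If we run through the $i$-th edge during
$[1-2^{1-i},1-2^{-i}]$ and rest at the end, we get compatible maps
$A^a_N\to E^a_\epsilon$.

\begin{lemma}\label{limit}
The homotopy direct limit of the $C(A^a_N)$ is $C(E^a_\epsilon)$.
\end{lemma}

\begin{proof}
Dilating by $1+\delta$ and inscribing polygons with edges shorter than
$\delta/2$ deforms any family in $E^a_\epsilon$ into some $A^a_M$. Suppose that
a subfamily came from $A^a_N$. If its break times are among those of the
inscribed polygons, then it has merely been dilated and subdivided. Both
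operations preserve the conditions $O_i$, and two subdivisions with $M$ edges
are joined by sliding the superfluous vertices one at a time. The old and the
new subfamily are thus homotopic in $A^a_M$. Since stable homotopy classes, and
the relations between them, are carried by finite complexes, the lemma follows.
\end{proof}

Let $\Sigma^{V}$ denote suspension by the one-point compactification of $V$,
with its antipodal action.

\begin{lemma}\label{biconvex}
Let $a\ge1$. If $\epsilon=-1$, then $C(A^a_N(V))\simeq C(A^a_N(V^*))$. If
$\epsilon=1$ and $\dim V<\infty$, then
$$
\Sigma^VC\bigl(A^a_N(V),A^1_N(V)\bigr)\simeq
\Sigma^{V^*}C\bigl(A^a_N(V^*),A^1_N(V^*)\bigr).
$$
These are chains of equivalences that are natural in $a$ and $N$ and commute
with the antipodal maps.
\end{lemma}

\begin{proof}
We build a spectrum that is symmetric in $V$ and $V^*$, and then compute it in
terms of $V$ alone.

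\medskip\noindent
{\it The symmetric object:} Let $P$ be the analogue of $Q$ for $V^*$. For
$p\in P$ put $\eta_i=p_{i-1}-p_i$ and $n_i=\frac12(p_{i-1}+p_i)$. Summation by
parts gives
$$
\omega(q,p):=\sum\eta_i(m_i)+\bar p(\partial q)
=\sum n_i(w_i)-\partial p(\bar q).
$$
The function
$$
\varphi(q,p)=\sum_{i=1}^N\bigl(|w_i|+|\eta_i|+|w_i|\,|\eta_i|\bigr)-\omega(q,p)
$$
is convex in $q$ and convex in $p$. For $s\in\{-,0,+\}^N$ define
$$
Y^a_s=\{(q,p):\varphi<a,\ \eta_i=0\text{ if }s_i=-,\ w_i=0\text{ if }s_i=+\}.
$$
Changing a sign in $s$ to $0$ enlarges this set, so we have a diagram indexed
by the $N$-th power of $(-\rightarrow0\leftarrow+)$. Let
$$
T^a_N=\holim_s\,C(Y^a_s,Y^1_s)
$$
be its homotopy limit, obtained by taking homotopy pullbacks one index at a
time. Repeating the last vertices of $q$ and $p$ preserves $\varphi$ and maps
$Y^a_s$ into each of $Y^a_{(s,-)}$, $Y^a_{(s,0)}$, and $Y^a_{(s,+)}$. This
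defines maps $T^a_N\to T^a_{N+1}$. The same is true of the diagrams below, and
every map between them is an inclusion or a projection, so the naturality
asserted in the lemma will be evident.

\medskip\noindent
{\it Eliminating $p$:} The $\eta_i$, together with $\bar p$ when $\epsilon=1$,
are free coordinates on $P$, and
$$
\varphi=L(q)+\sum\bigl((1+|w_i|)\,|\eta_i|-\eta_i(m_i)\bigr)-\bar p(\partial q).
$$
The infimum of the $i$-th summand over $\eta_i$ is $-\infty$ on $O_i$ and zero
elsewhere. Put $I=\{i:s_i\ne-\}$, $J=\{i:s_i=+\}$, and
$$
Q_J=\{w_j=0\text{ for }j\in J\},\qquad
U_I=Q^1\cup\{\partial q\ne0\}\cup\bigcup_{i\in I}O_i.
$$
The projections of $Y^a_s$ and $Y^1_s$ to $Q$ are then $Q_J\cap(Q^a\cup U_I)$
and $Q_J\cap U_I$. By the principle of convex fibers and excision,
$$
T^a_N\simeq\holim_sD_s,\qquad D_s=C(Q_J\cap Q^a,\,Q_J\cap Q^a\cap U_I).
$$

\medskip\noindent
{\it Discarding the other polygons:} Let $D'_s$ be defined like $D_s$, with
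$G^a$ in place of $Q^a$. We claim that $\holim D'\to\holim D$ is an
equivalence.

The homotopy pullback of $D_-\to D_0\leftarrow D_+$ maps to $D_+$, and the fiber
of this map is the fiber of $D_-\to D_0$. Iterating, we see that $\holim D$ has
a natural finite filtration with one graded piece for each $J$, namely the
iterated fiber of the maps $-\to0$ in all the indices $i\notin J$. For open
subsets $U$ and $O$ of a space $Y$, the fiber of $C(Y,U)\to C(Y,U\cup O)$ is
$C(O,O\cap U)$. The piece indexed by $J$ is therefore
$$
C(R_J,R_J\cap U_J),\qquad R_J=Q_J\cap Q^a\cap\bigcap_{i\notin J}O_i,
$$
and for $D'$ we must only intersect $R_J$ with $G^a$.

If $J=\emptyset$, the two pieces are equal. If $J\neq\emptyset$, both are
trivial because $R_J\subset U_J$. Indeed, if $J$ contains every index, then
$L=0$ on $R_J$. Otherwise some $j\in J$ is adjacent to some $i\notin J$. On
$R_J$ the $j$-th edge is then reduced to an endpoint of the $i$-th edge, which
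has norm greater than one, and so $R_J\subset O_j$. The claim is proved.

\medskip\noindent
{\it Conclusion:} The spectrum $D'_s$ is trivial unless $I=\emptyset$. Hence
$$
T^a_N\simeq C\bigl(G^a,\,G^1\cup(G^a\setminus A^a_N)\bigr).
$$
If $\epsilon=-1$, then $G^a=A^a_N$ and $G^1$ is empty, so this is $C(A^a_N)$.

If $\epsilon=1$, it is the cofiber of
$C(G^1,G^1\setminus A^1_N)\to C(G^a,G^a\setminus A^a_N)$. Use the closed polygon
$(q_N,q_1,\dots,q_N)$ and the vector $\partial q$ as coordinates on $Q$. Both
$G^a$ and $A^a_N\times V$ are open sets that meet $\{\partial q=0\}$ in
$A^a_N$. Excising down to their intersection, we find that
$C(G^a,G^a\setminus A^a_N)\simeq\Sigma^VC(A^a_N)$, and therefore
$T^a_N\simeq\Sigma^VC(A^a_N,A^1_N)$.

Eliminating $q$ instead of $p$, by means of the second expression for
$\omega$, gives the same descriptions of $T^a_N$ in terms of $V^*$.
\end{proof}

Reflexivity played no part here: we only needed that $\|m\|$ is the supremum of
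$\eta(m)$ over $|\eta|\le1$ and that $\|n\|$ is the supremum of $n(w)$ over
$|w|\le1$.

\section{The duality theorem}\label{duality}

\begin{theorem}\label{main}
For every normed pair $V$ and either sign $\epsilon$, the filtered spaces
$\Lambda^a_\epsilon(V)$ and $\Lambda^a_\epsilon(V^*)$, $0<a\le\infty$, are stably
equivalent, by a chain of maps that commute with the antipodal involutions.
Their quotients by these involutions are also stably equivalent.
\end{theorem}

\begin{proof}
The involutions are free, so the second statement follows from the first by
taking homotopy orbits. By proposition~\ref{exterior} we may work with
exterior curves.

If $\epsilon=-1$, all the spaces are empty for $a\le1$, and it is enough to
combine lemmas~\ref{limit} and \ref{biconvex}.

Let $\epsilon=1$ and $\dim V<\infty$. The map
$\gamma\mapsto\gamma(0)/\|\gamma(0)\|$ from $E^a_+$ to $\S$ is a homotopy
equivalence when $a\le1$: translate $\gamma$ to $\gamma+\gamma(0)$ and then
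shrink it to the point $2\gamma(0)$. This map therefore gives a natural
splitting
$$
C(E^a_+)\simeq C(\S)\vee C\bigl(E_+^{\max(a,1)},E^1_+\bigr).
$$
As spaces with involution, $\S\cong\S^*$ and $V\cong V^*$. Since $\Sigma^V$ is
invertible on spectra, the two lemmas again give the result.

Finally, if $\epsilon=1$ and $\dim V=\infty$, then $E^a_+$ is weakly
contractible on both sides. Indeed, after a slight dilation all the curves of a
family lie in a finite union of half-spaces that miss the unit ball. Translate
them far away along a vector parallel to the boundaries of these half-spaces,
and contract them there linearly to a point.
\end{proof}

The theorem places the girth at the start of a sequence of self-dual
invariants. For $0\le k<\dim X$, let $g_k(X)$ be twice the infimum of those $a$
for which some mod $2$ cycle of non-contractible loops in $\Proj X$, all
shorter than $a$, has base points that represent the non-zero class of
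$H_k(\Proj X;\Z/2)$. Then $g_0(X)$ is the girth.

\begin{corollary}
If $\dim X\ge3$, then $g_k(X)=g_k(X^*)$ for every $k$.
\end{corollary}

\begin{proof}
Such a cycle exists precisely when $w^k\cdot1\ne0$ in
$H^*(\Lambda^a_-/\pm;\Z/2)$, regarded as a module over
$H^*(B\Z/2;\Z/2)=(\Z/2)[w]$. The theorem gives isomorphisms of these modules
that are compatible with restriction. They preserve the class $1$, because
$\Lambda^\infty_-$ is connected.
\end{proof}

\section{Failure of unstable duality}

The complements of two links with the same number of components are stably
equivalent, but their fundamental groups may differ. We first reproduce this
phenomenon with closed curves in a normed pair, and then graft that pair onto
one face of a truncated cube. Let us say that $\Z^r$ {\it survives\/} from
$Y^a$ to $Y^b$ if, for some base point, $\pi_1(Y^a)\to\pi_1(Y^b)$ is injective
on a subgroup isomorphic to $\Z^r$.

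\begin{lemma}\label{links}
There are a five-dimensional normed pair $V$ and numbers $a_1<a_2<a_3<a_4$ such
that $\Z^2$ survives from $E^{a_1}_+(V^*)$ to $E^{a_4}_+(V^*)$, while
$\pi_1(E^{a_2}_+(V))\to\pi_1(E^{a_3}_+(V))$ factors through a free group for
every base point.
\end{lemma}

\begin{proof}
{\it Long bodies:} Let $\Omega\subset\Omega'\subset\R^3$ be the closed ball of
radius $6$ and the open ball of radius $7$, and let
$e(\theta)=(\cos\theta,\sin\theta)$. Call a smooth function $h(\theta,x)$ on
$S^1\times\overline{\Omega'}$ {\it admissible\/} if it is positive, concave in
$x$, invariant under $(\theta,x)\mapsto(\theta+\pi,-x)$, and if
$h+h_{\theta\theta}>0$. Then $h(\cdot,x)$ is the support function of a plane
convex body $K_x$, and
$$
K(h)=\{(z,x)\in\R^2\times\Omega:z\in K_x\}
$$
is a symmetric convex body. Given admissible $h$ and $k$ and a large number
$R$, consider the normed pair whose unit ball is $K(h)$ stretched by the factor
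$R$ along $\R^3$, and in which
$$
|(z,w)|=\max\{\det(p,z)+y\cdot w:(p,y)\in K(k)\}.
$$
Its dual is isomorphic to the pair defined in the same way by $k$ and
$h(\theta,-x)$. Put
$$
G(x,y)=\int_0^{2\pi}h(\theta,x)\,(k+k_{\theta\theta})(\theta,y)\,d\theta,
\qquad F(x)=\max_{y\in\Omega}G(x,y).
$$
For the dual pair the role of $F$ is played by
$F^*(y)=\max_{x\in\Omega}G(x,y)$.

Let $Y^a$ be the space of all $(x,\gamma)$, where $x\in\R^3$ and $\gamma=(z,w)$
is a closed curve with $w(0)=0$, $L(\gamma)<a$, and $(z(t),x)\notin K(h)$ for
all $t$. The map $(x,\gamma)\mapsto(z,Rx+w)$ and its inverse, followed by
dilations by $1+O(1/R)$, give maps back and forth between $Y^a$ and $E^a_+$.
For bounded $a$ they raise the level by $O(1/R)$, and their compositions are
homotopic to the inclusions. Since the $a_i$ may be moved slightly, it is
enough to prove the lemma for the spaces $Y^a$.

\medskip\noindent
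{\it The topology of $Y^a$:} Let $Y_j\subset Y^a$ be the open set where
$x\in\Omega'$ and $z$ avoids $K_x$ and winds $j$ times around it. We claim that
\begin{equation}\label{winding}
Y_j\longrightarrow\{x\in\Omega':|j|F(x)<a\}\times S^1,\qquad
(x,\gamma)\longmapsto(x,\arg z(0)),
\end{equation}
is a weak equivalence, and remains so over any open set of values of $x$.

By reversing time we may assume that $j\ge0$. Say that a continuous angle
$\theta(t)$ {\it guides\/} $(x,\gamma)$ if
$z(t)\cdot e(\theta(t))>h(\theta(t),x)$ for all $t$. The differences
$\theta-\arg z$, taken in $(-\pi/2,\pi/2)$, of the guides of a given
$(x,\gamma)$ form a non-empty convex set. For given $x$ and $\theta$, the
guided curves also form a convex set. Hence $Y_j$ is weakly equivalent to the
space of those $(x,\theta)$ for which $\theta$ has degree $j$ and guides a curve
shorter than $a$.

Lift $\theta$ to $\R$, and for $0\le s\le1$ put
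$\theta_s(t)=\max_{[t-s,t]}\theta$. The last time $r(t)$ at which this maximum
is attained is a non-decreasing function of $t$. So, if $\theta$ guides
$\gamma$, then $\theta_s$ guides a mollification of $\gamma\circ r$, which is no
longer than $\gamma$. This deformation retracts our space onto its
non-decreasing guides. To prove the claim it remains to see that a
non-decreasing $\theta$ guides a curve shorter than $a$ if and only if
$jF(x)<a$.

Let $y\in\Omega$ maximize $G(x,\cdot)$, and let $p=ke+k_\theta e_\theta$,
evaluated at $y$. Then $(p,y)\in K(k)$, so every guided curve satisfies
$$
L(\gamma)\ge\oint\det(p,dz)+y\cdot dw
=\oint(k+k_{\theta\theta})\,z\cdot e\,d\theta\ge jF(x).
$$
Conversely, define a closed curve, as a function of $\theta$, by
$$
z=he+h_\theta e_\theta,\qquad
w_\theta=\tfrac1{2\pi}\nabla_yG(x,y)-(h+h_{\theta\theta})\nabla_yk(\theta,y).
$$
Its speed is the maximum over $\tilde y\in\Omega$ of the concave function
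$(h+h_{\theta\theta})k(\theta,\tilde y)+\tilde y\cdot w_\theta$. The gradient of
this function at $y$ is $\nabla_yG/2\pi$, so the maximum is attained at $y$ and
the length is $F(x)$. Composing with $\theta(t)$ and dilating slightly gives the
required curve.

In our example $a<2\min F$, so $Y^a$ is covered by $Y_0$, $Y_{\pm1}$, and the
simply connected open set $\{x\notin\Omega\}$. Let $Z$ be a compact subset of
the interior of $\Omega$ that contains $\{F\ge a\}$, and let $Y^a_Z$ be obtained
by deleting from $Y^a$ the points of $Y_{\pm1}$ with $x\in Z$. By
\eqref{winding} and van Kampen's theorem, for base points outside $\Omega$,
\begin{equation}\label{kampen}
\pi_1(Y^a_Z)=\pi_1(\R^3\setminus Z)*\pi_1(\R^3\setminus Z),
\end{equation}
naturally in $a$ and $Z$.

\medskip\noindent
{\it The choice of $h$ and $k$:} Write $x=(x',x_3)$ and $y=(y',y_3)$; in this
step $|\cdot|$ is Euclidean. Let $\Gamma\subset\R^2$ be the union of the unit
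circles centered at $(3,0)$ and $(-4,0)$, and let $u\ge0$ be a smooth function
that vanishes exactly on $\Gamma$. For small $\alpha>0$ set
$$
U(x)=\alpha u(x')+(x_3-\alpha x_1x_2)^2,\qquad
U_\pm(x)=\tfrac12\bigl(U(x)\pm U(-x)\bigr).
$$
Fix $\alpha$ so that both functions $\frac12|x'|^2+U_+\pm20U_-$ are convex on
$\Omega'$, and fix $M>\sup_{\Omega'}|U_-|$. Let $m_\rho$ be a smooth, even,
convex function within $\rho$ of $M(|y_3|-1)_+$. For small $\rho>0$ the
functions
\begin{align*}
h&=1+\rho\,x'\cdot e(3\theta)
 -\rho^2\bigl(\tfrac12|x'|^2+U_+(x)-20\,U_-(x)\cos5\theta\bigr),\\
k&=1-\tfrac14\rho\,y'\cdot e(3\theta)+\tfrac1{240}\,y_3\cos5\theta
 -\rho^2\bigl(\tfrac12|y'|^2+m_\rho(y_3)\bigr)
\end{align*}
are admissible, and $G=2\pi(1+\rho^2g)+O(\rho^3)$, where
$$
-g=\tfrac12|x'-y'|^2+\tfrac{1+y_3}2\,U(x)+\tfrac{1-y_3}2\,U(-x)+M(|y_3|-1)_+.
$$
Thus $g\le0$, with equality exactly when $x'=y'$, $y_3=\pm1$, and $U(\pm x)=0$.
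The function $f=\max_{y\in\Omega}g$ vanishes on the link $Z$ formed by the graph
of $\alpha x_1x_2$ over $\Gamma$ and the graph of $-\alpha x_1x_2$ over
$-\Gamma$. This is a pair of separated Hopf links, with group $\Z^2*\Z^2$. The
function $f^*=\max_{x\in\Omega}g$ vanishes on
$Z^*=(\Gamma\times\{1\})\cup(-\Gamma\times\{-1\})$, which is a trivial link and
has a free group.

Choose $\tau_1>\tau_2>\tau_3>\tau_4>0$ so that $\{f\ge-2\tau_1\}$ lies in a thin
tubular neighborhood of $Z$, and so that a closed tubular neighborhood
$\mathcal T$ of $Z^*$, interior to $\Omega$, satisfies
$\{f^*\ge-2\tau_3\}\subset\mathcal T\subset\{f^*\ge-\tau_2/2\}$. Put
$a_i=2\pi(1-\rho^2\tau_i)$ with $\rho$ small. The sets $\{F\ge a_4\}$ and
$\{F\ge a_1\}$ lie between $Z$ and its tubular neighborhood, so $\Z^2$ survives
from $Y^{a_1}$ to $Y^{a_4}$ by \eqref{kampen}. On the dual side,
$Y^{a_2}\subset Y^{a_3}_{\mathcal T}\subset Y^{a_3}$, and the middle space is
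connected and has a free fundamental group. We take $V$ to be the dual pair.
\end{proof}

For $\lambda>0$, let $P^a_\lambda(V)$ be the space of paths $c:[0,1]\to V$ of
length less than $a$ with $\|c\|\ge1$ and $c(1)=\lambda c(0)$. The maps
$$
c(t)\longmapsto\max(\lambda,\lambda^{-1})\,\lambda^{\pm t}c(t)/\min\|c\|
$$
go back and forth between $E^a_+$ and $P^a_\lambda$. They raise bounded levels
by $O(|\lambda-1|)$, and their compositions are homotopic to the inclusions
through homotheties. Hence, for $\lambda$ near $1$ and slightly different $a_i$,
{\it lemma~\ref{links} also holds for $P_\lambda(V)$ and $P_{1/\lambda}(V^*)$.}
We fix such a $\lambda\ne1$ and write it as $(\beta+\frac12)/(\beta-\frac12)$.
As for $E^a_-$, we may restrict attention to paths with Lipschitz constant less
than $a$.

We now describe the grafting. Let $N=16$, $\mu=2/15$, and $\ell=N\mu$. Let $W$
be an $N$-dimensional vector space, and let $v_j\in W$ and $\xi_j\in W^*$,
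$j\in\Z$, satisfy
$$
v_{j+N}=-v_j,\qquad\xi_{j+N}=-\xi_j,\qquad
\xi_i(v_j)=\sign(i-j)\ \text{ for }|i-j|<N.
$$
Define symmetric polygons $q$ and $p$ by $q_j-q_{j-1}=\mu v_j$ and
$p_{j-1}-p_j=\mu\xi_j$. On $q$ we have $\xi_j\le1$, with equality exactly on the
$j$-th edge, and the same holds for $v_j$ on $p$. Curves in $W$ will satisfy
$\gamma(t+N)=-\gamma(t)$, with $L$ the length on $[0,N]$, and $q$ is
parameterized linearly with $q(j)=q_j$.

Let $V$ be a finite-dimensional normed pair and put
$Bx=\sum_{j=0}^{N-1}\xi_j(x)v_j$. Suppose that $\iota:V\to W$ and $\Pi:W\to V$
are linear maps such that
\begin{equation}\label{graft}
\begin{gathered}
\Pi\iota=1,\qquad\Pi B\iota=-2\beta,\\
\Pi\text{ kills }v_{-1},v_0,v_1,q_0,\qquad
\iota^*\text{ kills }\xi_{-1},\xi_0,\xi_1,p_0.
\end{gathered}
\end{equation}
For small $\kappa\ge0$ set
\begin{align*}
\tilde K&=\{x\in W:|\xi_j(x)|\le1\text{ for all }j,\
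 |\xi_0(x)|+\kappa\|\Pi x\|\le1\},\\
\tilde T&=\{\zeta\in W^*:|\zeta(v_j)|\le1\text{ for all }j,\
 |\zeta(v_0)|+\kappa\|\iota^*\zeta\|\le1\}.
\end{align*}
Suppose, finally, that $K\subset\tilde K$ and $T\subset\tilde T$ are symmetric
convex bodies that depend continuously on $\kappa$ and agree with $\tilde K$
and $\tilde T$ in fixed neighborhoods of $q$ and $p$. Make $W$ a normed pair
with unit ball $K$ and with $|\cdot|$ the support function of $T$.

This setting is self-dual. The pair $W^*$ is of the same kind, with
$(v_j,\xi_j,V,\iota,\Pi,\beta)$ replaced by
$(-\xi_j,v_j,V^*,\Pi^*,\iota^*,-\beta)$, and so with $1/\lambda$ in place of
$\lambda$.

\begin{lemma}\label{grafting}
Put $\ell(a)=\ell-\kappa^2\mu^2/a$, and let $0<a<a'<b'<b$. There is a
neighborhood $\mathcal O$ of the circle of time shifts of $q$, in the uniform
topology, such that for all small $\kappa>0$ the following hold.
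\begin{enumerate}
\item If $\Z^2$ survives from $P^a_\lambda$ to $P^b_\lambda$, then $\Z^3$
survives from $E^{\ell(a')}_-(W)$ to $E^{\ell(b')}_-(W)$.
\item Suppose that $\pi_1(P^{a'}_\lambda)\to\pi_1(P^{b'}_\lambda)$ always
factors through a free group. Then the homomorphism to
$\pi_1(E^{\ell(b)}_-(W))$ induced by a connected family in
$\mathcal O\cap E^{\ell(a)}_-(W)$ factors through the product of $\Z$ and a free
group.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct maps in both directions between paths in $V$ and short curves near
$q$. Below, $\delta$ is small, $\kappa\le\delta$, and implied constants depend on
neither. Let $H_j=\{\xi_j\ge1\}$ for $0<j<N$, let
$H_0=\{\xi_0+\kappa\|\Pi\,\cdot\|\ge1\}$, and let $H_{j+N}=-H_j$.

\medskip\noindent
{\it A linear identity:} Consider a symmetric polygon $(x_j)$ with edges
$w_0=\mu_0v_0+\iota u$ and $w_j=\mu_jv_j$ for $0<j<N$. On the $j$-th edge,
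\begin{equation}\label{height}
2\xi_j=\sum_{i=0}^{N-1}\mu_i-\mu_j+\xi_j(\iota u).
\end{equation}
If this equals $2$ for $0<j<N$, then $\mu_j-\xi_j(\iota u)$ is the same for all
these $j$. So $x_{-1}=-\frac12\sum w_j$ equals $-\frac12(\iota u+B\iota u)$
modulo $q_0$ and $v_0$, and by \eqref{graft}
\begin{equation}\label{twist}
\Pi x_{-1}=(\beta-\tfrac12)\,\Pi w_0,\qquad
\Pi x_0=(\beta+\tfrac12)\,\Pi w_0.
\end{equation}
This remains true if $w_0$ is allowed to lie in
$W_0=\iota V+\langle v_{-1},v_0,v_1\rangle$, because its components along
$v_{\pm1}$ can be transferred to the adjacent edges.

\medskip\noindent
{\it From paths to curves:} Let $c$ be an $a$-Lipschitz path in
$P^\infty_\lambda$. Put $\nu=\kappa^2\mu/a$, and take the polygon with
$$
u=\tfrac{\kappa\mu}a\bigl(c(1)-c(0)\bigr),\quad\mu_0=\mu+(2-\mu)\nu,\quad
\mu_j=\mu-\mu\nu+\xi_j(\iota u).
$$
By \eqref{graft} we have $\sum\xi_j(\iota u)=0$, so $\sum\mu_j=\ell(a)$. By
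\eqref{height}, $\xi_j=1$ on the $j$-th edge for $0<j<N$, and $\xi_0=1-\nu$ on
the edge $w_0$. Replace this last edge by the arc
$$
s\longmapsto x_{-1}+s\mu_0v_0+\tfrac{\kappa\mu}a\,\iota\bigl(c(s)-c(0)\bigr).
$$
By \eqref{twist} its image under $\Pi$ is $\frac{\kappa\mu}ac$, so the arc lies
in $H_0$. Since $T\subset\tilde T$, its speed is at most $\mu_0$. Spending on
each edge a time proportional to $\mu_j$, we get an exterior curve $\Phi_ac$
within $O(\kappa)$ of $q$, with speed at most $\ell(a)/N$.

\medskip\noindent
{\it Estimates for short curves:} There is a constant $c_0>0$ such that, for all
$w\in W$ and $0<j<N$,
\begin{align}
|w|&\ge n_j(w)+c_0\dist(w,\R v_j),\label{sharp1}\\
|w|&\ge n_0(w)+\tfrac\mu2|\xi_0(w)|+c_0\dist(w,W_0)
 +c_0\bigl(|\Pi w|-\kappa|w|\bigr)_+,\label{sharp2}
\end{align}
where $n_j=\frac12(p_{j-1}+p_j)$. Indeed, $T$ contains $n_j+\zeta$ for all small
$\zeta$ that kill $v_j$. It also contains
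$(1-\kappa\|\iota^*\zeta\|)(n_0\pm\frac\mu2\xi_0)+\zeta$ for all small $\zeta$
that kill $v_{-1},v_0,v_1$. To get \eqref{sharp2}, let $\zeta$ be the sum of an
element of $\Pi^*V^*$ and a functional that kills $W_0$.

Let $\gamma$ be an exterior curve within $\delta$ of $q$, with
$L(\gamma)\le\ell$. Around each integer $j$ there is a window $I_j$ of length
$O(\delta)$, independent of $\gamma$, on which $\gamma\in H_j\cup H_{j+1}$, and
such that on the interval $J_j$ between $I_{j-1}$ and $I_j$ the curve lies in
$H_j$ and in no other $H_i$. Choose $t_j\in I_j$ with
$x_j=\gamma(t_j)\in H_j\cap H_{j+1}$, taking for $t_{-1}$ the first and for $t_0$
the last time in its window at which $\gamma\in H_0$. Put $w_j=x_j-x_{j-1}$ and
\begin{align*}
D={}&\sum_{0<j<N}\bigl(\xi_j(x_{j-1})+\xi_j(x_j)-2+\dist(w_j,\R v_j)\bigr)
 +\dist(w_0,W_0)\\
&+\sup_I\bigl(L(\Pi\gamma|_I)-\kappa L(\gamma|_I)\bigr)_+,
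\end{align*}
where $I$ runs over the subintervals of $[t_{-1},t_0]$. Summation by parts gives
\begin{equation}\label{parts}
\sum_{j=0}^{N-1}n_j(w_j)
=\frac\mu2\sum_{j=0}^{N-1}\bigl(\xi_j(x_{j-1})+\xi_j(x_j)\bigr).
\end{equation}
Now sum \eqref{sharp1} and \eqref{sharp2} over fine partitions of the arcs
$[t_{j-1},t_j]$. For $t\in J_0$, the variation of $\xi_0\circ\gamma$ on
$[t_{-1},t_0]$ is at least $2\xi_0(\gamma(t))-\xi_0(x_{-1})-\xi_0(x_0)$. Since
$\gamma(t)\in H_0$, we obtain, with $c_1=\min(c_0,\mu/2)$,
\begin{equation}\label{defect}
\ell-L(\gamma)+c_1D\le\kappa\mu\,\|\Pi\gamma(t)\|\qquad(t\in J_0).
\end{equation}

In particular $D=O(\kappa)$, so $\Pi\gamma$ has length $O(\kappa)$ on
$[t_{-1},t_0]$. By linear algebra \eqref{twist} holds up to $O(D)$, and
therefore $\Pi\gamma=O(\kappa)$ on this interval. Returning to \eqref{defect},
we find that $D=O(\kappa^2)$. Moreover, $L(\gamma|_I)\le\mu|I|+O(\delta)$,
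because the complementary arc is $\delta$-close to an arc of $q$ and so has
length at least $\ell-\mu|I|-O(\delta)$. Hence
\begin{equation}\label{speed}
L(\Pi\gamma|_I)\le\kappa\mu|I|+O(\kappa\delta)\qquad(I\subset[t_{-1},t_0]).
\end{equation}

When $\kappa=0$, inequality \eqref{sharp1} holds for $j=0$ as well. Together
with \eqref{parts} and $L(\gamma)\le\ell$, it forces each arc to run
monotonically along a segment of direction $v_j$ in $\{\xi_j=1\}$. By
\eqref{height} all these segments have length $\mu$. Thus:

\smallskip
$(*)$ {\it If $\kappa=0$, every exterior curve near $q$ of length at most $\ell$
is a reparameterization of $q$.}
\smallskip

\noindent
The meaning of ``near'' in $(*)$ depends only on the neighborhood in which
$K=\tilde K$.

\medskip\noindent
{\it From curves to paths:} Suppose that $\kappa>0$ and $L(\gamma)\le\ell(a)$.
By \eqref{defect} and \eqref{speed}, the path $\frac a{\kappa\mu}\Pi\gamma$ on
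$J_0$ is exterior and has length at most $a+O(\delta)$. By \eqref{twist} and
\eqref{speed}, its endpoint is $\lambda$ times its starting point up to
$O(\delta)$. Correct this error by a linear function of time, identify $J_0$
with $[0,1]$, and dilate by $1+O(\delta)$. This gives a path
$\Psi_a\gamma\in P^{a+O(\delta)}_\lambda$ that depends continuously on $\gamma$.

\medskip\noindent
{\it Proof of (1):} A curve close to the circle of time shifts of $q$ has a
continuous {\it phase\/} in that circle, read from the argument of the first
Fourier coefficient of $\xi_0\circ\gamma$.

Represent the surviving $\Z^2$ by a torus of $a$-Lipschitz paths. Applying
$\Phi_a$ and all time shifts, we get a three-torus in the space of curves of
speed less than $\ell(b')/N$, which is weakly equivalent to $E^{\ell(b')}_-$. By
$(*)$ and the Arzel\`a--Ascoli theorem, those curves in this space that lie in a
small fixed neighborhood of the circle converge to the circle as $\kappa\to0$.
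So the whole path component of our torus is as close to the circle as we wish.
Map this component to $S^1\times P^b_\lambda$ by taking the phase, shifting it
to zero, and applying $\Psi_{b'}$. A shift of $\Phi_ac$ is sent to within
$O(\delta)$ of the pair formed by that shift and $(b'/a)c$. The composite is
therefore homotopic to the product of the identity of $S^1$ with the original
torus, and is injective on $\pi_1$.

\medskip\noindent
{\it Proof of (2):} The phase accounts for the factor $\Z$, so we may assume
that the curves $\gamma$ of the family are within $\delta$ of $q$. Approximate
$\Psi_a\gamma$ to within $O(\delta)$ by a dilated inscribed polygon, and write
this polygon as $c\circ\tau$, where $\tau$ is monotone and $c$ has constant
speed at most $\tilde a=a+O(\delta)<a'$. Let $\tilde\gamma$ be
$\Phi_{\tilde a}c$, reparameterized so as to rest at its $j$-th vertex during
$I_j$ and to follow $s=\tau$ during $J_0$.

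At each time in a period, either $\gamma$ and $\tilde\gamma$ lie in a common
half-space $H_j$, or the time is in $[t_{-1},t_0]$ and both lie in $H_0$. In the
second case $\Pi\gamma-\Pi\tilde\gamma=O(\kappa\delta)$, by construction and
\eqref{speed}. The linear homotopy between the two curves thus becomes exterior
after a dilation by $1+O(\kappa^2\delta)$, and then lies in $E^{\ell(a')}_-$.
Increasing $\tilde a$ to $b'$, we see that our family is homotopic in
$E^{\ell(b)}_-$ to $\Phi_{b'}c$. This family factors through the inclusion of
the Lipschitz paths of $P^{a'}_\lambda$ into those of $P^{b'}_\lambda$.
\end{proof}

\begin{theorem}\label{unstable}
There are a sixteen-dimensional Minkowski space $X$ and numbers $a<b$ such that
$\Z^3$ survives from $\Lambda^a_-(X^*)$ to $\Lambda^b_-(X^*)$, but not from
$\Lambda^a_-(X)$ to $\Lambda^b_-(X)$.
\end{theorem}

\begin{proof}
{\it The space:} Let $W=\R^{16}$, with basis $e_0,\dots,e_{15}$ and coordinates
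$\xi_0,\dots,\xi_{15}$, and let $V$ be the pair of lemma~\ref{links}. Let $\iota$
send the $i$-th vector of a basis of $V$, $1\le i\le5$, to $e_{2i}-e_{2i+1}$.
Then $B\iota$ sends it to $e_{2i}+e_{2i+1}$. The vectors $v_{-1},v_0,v_1,q_0$
are independent modulo $e_2,\dots,e_{11}$, so there is a map $\Pi$ satisfying
\eqref{graft}.

For small $\sigma>0$, and $\kappa$ much smaller, let $X$ be the normed space
whose unit ball is
$$
K=\tilde K\cap\Bigl((1+\sigma)\tilde T\cap
\bigl\{\|\zeta\|_\infty\le\tfrac{1+2\sigma}{15}\bigr\}\Bigr)^{\circ},
$$
where $\circ$ denotes the polar body, and put $T=K^\circ/(1+\sigma)$. For small
$\kappa$ we have $\tilde K^\circ\subset(1+\sigma)\tilde T$, so
$T\subset\tilde T$. Since $\|\cdot\|_\infty=1/15$ on $p$ and $\|\cdot\|_1<9$ on
$q$, the bodies $T$ and $K$ agree with $\tilde T$ and $\tilde K$ near $p$ and
$q$. Lemma~\ref{grafting} thus applies to $W$ and to $W^*$. These pairs are just
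$X$ and $X^*$ with all lengths divided by $1+\sigma$.

\medskip\noindent
{\it The shortest curves:} We claim that, if $\kappa=0$ and $\sigma$ is small,
every symmetric curve on $\partial K$ with $L\le\ell$ is a reparameterization of
$q$ or of its reverse.

As $\sigma\to0$, a limit of such curves, parameterized with constant speed, is
a curve $x$ on the boundary of $\{\|x\|_\infty\le1,\ \|x\|_1\le15\}$. We may
take it to be $1$-Lipschitz for $\|\cdot\|_\infty$, with $x(t+\ell)=-x(t)$. If
$t$ and $t'$ are at distance $d$ in $\R/\ell\Z$, then
\begin{equation}\label{cube}
|x_i(t)|+|x_i(t')|\le\ell-d\qquad(0\le i\le15).
\end{equation}
So each set $\{|x_i|=1\}$ lies in an arc of length $\ell-2=\mu$.

Suppose that $\|x(t)\|_1=15$ for some $t$. On the arc of length $1/5$ opposite
to $t$, the right side of \eqref{cube} is at most $7/6$. There $\|x(t')\|_1<15$,
so some $|x_i(t')|$ equals $1$, and then $|x_i(t)|\le1/6$. At most one index $i$
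has this last property, and this contradicts $\mu<1/5$.

The sixteen sets $\{|x_i|=1\}$ therefore cover a circle of length $16\mu$. They
must be arcs that tile it, and $x_i$ must be linear off its arc. In other
words, $x$ is the image $gq$ of $q$ under a signed permutation $g$ of the
coordinates.

For small $\sigma$ our curve is thus close to some $gq$, and near $gq$ the body
$K$ is the cube. Identify $W^*$ with $W$, so that $n_j=v_j/15$. As in
\eqref{parts}, the curve has successive chords $w_j$, close to $\mu gv_j$, with
$\sum(gn_j)(w_j)\ge\ell$. Each $gn_j$ lies in $T$. If $gv_j$ is none of the
$v_k$, then $|gv_j\cdot v_k|\le14$ for all $k$, so $T$ even contains
$\frac{1+2\sigma}{1+\sigma}\,gn_j$, and the curve is longer than $\ell$. Hence
$g$ permutes the $v_k$. Since $v_j\cdot v_k=14$ only when $k\equiv j\pm1$ modulo
$32$, the polygon $gq$ is a shift of $q$ or of its reverse. The claim now
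follows from $(*)$.

\medskip\noindent
{\it Conclusion:} Fix such a $\sigma$, and choose
$$
a_1<b_1<b_2<a_2<a_3<b_3<b_4<a_4.
$$
A connected family in $\Lambda^{\ell(b_2)}_-(W)$ can be deformed into a family
of exterior curves of speed at most $\mu$ that stay within $\kappa$ of
$\partial K$. By the claim and the Arzel\`a--Ascoli theorem, for small $\kappa$
every such family, or its reverse, lies in the neighborhood $\mathcal O$ of
lemma~\ref{grafting}. The product of $\Z$ and a free group contains no $\Z^3$.
So part (2) of that lemma and proposition~\ref{exterior} show that $\Z^3$ does
not survive from level $\ell(b_2)$ to level $\ell(b_3)$ in $W$. By part (1), it
does survive from level $\ell(b_1)$ to level $\ell(b_4)$ in $W^*$.

Finally, approximate $X$ by a Minkowski space. Slight dilations map the
exterior curves of either norm to those of the other, and likewise for the
duals. The theorem therefore holds for any $a$ and $b$ with
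$\ell(b_1)<a/(1+\sigma)<\ell(b_2)$ and $\ell(b_3)<b/(1+\sigma)<\ell(b_4)$, once
the approximation is close enough.
\end{proof}

We do not know the least dimension in which such an example exists.

\section{Polygons}

The dual girth theorem can also be refined by bounding the number of sides
instead of the length. Letting $N$ tend to infinity below gives a second proof
of it.

\begin{theorem}
For every normed pair $V$ and every $N\ge2$, the infimum of the lengths of the
centrally symmetric polygons with at most $2N$ sides that avoid the open unit
ball is the same in $V$ and in $V^*$.
\end{theorem}

\begin{proof}
Take such a polygon in $V$ and dilate it slightly. Separate its $i$-th edge from
the ball by a functional $\xi_i$ with $|\xi_i|\le1$ that is at least $1$ on the
edge, where $\xi_{i+N}=-\xi_i$. Passing to the quotient by the common kernel of
the $\xi_i$, whose dual embeds isometrically in $V^*$, we may assume that
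$\dim V<\infty$.

Minimize $\sum|w_i|$ over all symmetric polygons $q$ with $\xi_i(q_{i-1})\ge1$
and $\xi_i(q_i)\ge1$. If an edge of the minimizer vanishes, delete it together
with its functional and minimize again. We end with a minimizer whose edges are
all non-zero. By the Kuhn--Tucker theorem there are functionals $n_i$, with
$\|n_i\|=1$ and $n_i(w_i)=|w_i|$, and numbers $\alpha_i,\beta_i\ge0$ such that
$$
p_i:=n_i-\beta_i\xi_i=n_{i+1}+\alpha_{i+1}\xi_{i+1}.
$$
Here $\alpha_i=0$ unless $\xi_i(q_{i-1})=1$, and $\beta_i=0$ unless
$\xi_i(q_i)=1$. It follows that $\alpha_i\xi_i(w_i)\ge0\ge\beta_i\xi_i(w_i)$.
Every point of $[p_{i-1},p_i]$ therefore takes a value at least $|w_i|$ on
$w_i$, and the symmetric polygon $p$ avoids the open unit ball of $V^*$. Its
half-length is at most
$$
\sum(\alpha_i+\beta_i)=\sum(n_i-n_{i+1})(q_i)=\sum n_i(w_i)=\sum|w_i|.
$$
The same argument leads from $V^*$ to $V$, since a segment is separated from
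the weak-$*$ compact unit ball of $V^*$ by an element of $V$.
\end{proof}

\end{document}
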